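\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sS}{\mathsf S}
\newcommand{\sF}{\mathsf F}
\newcommand{\sD}{\mathsf D}
\newcommand{\cE}{\mathcal E}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\title[A trichotomy theorem for hypergeometric summation]
{A weight-dependent trichotomy theorem for hypergeometric summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33F10; Secondary 05A19, 14K25, 33D65, 33E05, 39A06}

\keywords{creative telescoping, Wilf--Zeilberger theory, elliptic
hypergeometric series, Riemann theta functions, multibasic series,
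weight-dependent binomial coefficients}

\begin{document}

\begin{abstract}
Hypergeometric terms are studied whose quotients are rational functions on an
arbitrary algebraic variety with two commuting automorphisms. If such a term
has factorials in two directions and satisfies a recurrence whose coefficients
are free of the summation index, then these factorials are shown to be all
ordinary, all basic, or all elliptic. The same holds for the two factorials at
which a nonzero sum terminates, provided that Zeilberger's creative telescoping
applies to it. For theta functions of any genus more is proved: unless all the
factorials come from a single elliptic curve, creative telescoping succeeds
only if the sum is already an indefinite one. This method therefore yields no
higher genus analogue of Frenkel and Turaev's ${}_{10}V_9$ summation. In the
elliptic case itself, the theorem of Wilf and Zeilberger and Abramov's
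criterion for the existence of telescopers are established.
\end{abstract}

\maketitle

\section{Introduction}\label{secintro}

A double sequence $T(n,k)$ is a \emph{hypergeometric term} if
$T(n+1,k)/T(n,k)$ and $T(n,k+1)/T(n,k)$ are rational functions of $n$ and $k$.
It is called \emph{proper} if
\begin{equation}\label{proper}
T(n,k)=P(n,k)\,z_1^nz_2^k\prod_j(a_j)_{\ell_j(n,k)}^{\pm1},
\end{equation}
where $P$ is a polynomial, the $\ell_j$ are linear forms with integer
coefficients, and $(a)_i=a(a+1)\cdots(a+i-1)$.

The following result explains why sums of such terms obey recurrences. The
method goes back to Fasenmyer~\cite{F}, and the theorem is due to Wilf and
Zeilberger~\cite{WZ}.

\begin{proposition}\label{propwz}
Every proper hypergeometric term satisfies a nontrivial \emph{$k$-free
recurrence}
\begin{equation}\label{kfree}
\sum_{i,j}c_{ij}(n)\,T(n+i,k+j)=0.
\end{equation}
\end{proposition}

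From \eqref{kfree} one obtains a \emph{telescoper}, that is, a nontrivial
relation
\begin{equation}\label{tele}
\sum_ic_i(n)\,T(n+i,k)=\Delta\big(R(n,k)\,T(n,k)\big),
\end{equation}
where $R$ is rational and $\Delta$ is the forward difference in $k$. Summing
over $k$ gives a recurrence for the sum. This is Zeilberger's \emph{creative
telescoping}~\cite{Z1}. Abramov~\cite{A} determined exactly when a telescoper
exists. The basic case is treated in \cite{WZ,CHM}, and converses of
Proposition~\ref{propwz} are proved in \cite{AP,CK}. See \cite{CDFW} for recent
work in the ordinary and basic settings.

Three kinds of factorials are known to carry a theory of summation: the
ordinary ones $(a)_i$, the basic ones $(a;q)_i$, and the elliptic ones
\begin{equation*}
(a;q,p)_i=\theta(a;p)\,\theta(aq;p)\cdots\theta(aq^{i-1};p),\qquad
\theta(a;p)=(a;p)_\infty(p/a;p)_\infty.
\end{equation*}
The elliptic theory rests on the ${}_{10}V_9$ summation of Frenkel and
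Turaev~\cite{FT}; see also \cite{Sp1,W}. Schlosser~\cite{S} derived this
summation from a noncommutative binomial theorem that holds for
\emph{arbitrary} weights, by specializing them to elliptic functions. One is
led to ask whether some other choice of weights produces a fourth kind.
Independent bases \cite{BP,GS} and Riemann theta functions of higher genus
\cite{Sp2} have both been explored. The summations found there are indefinite
ones or are derived from such. We know of no earlier result that accounts for
this. Nor have we found the counterpart of Proposition~\ref{propwz} or of
Abramov's criterion for elliptic terms, although indefinite summation of
elliptic functions is understood \cite[App.~B]{DHRS}.

We show that, as far as \eqref{kfree} and \eqref{tele} are concerned, there is
no fourth kind. In Section~\ref{secgen} the quotients of $T$ may be rational
functions on any smooth variety on which the two shifts act by automorphisms.
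No group structure is assumed. The main result, Theorem~\ref{thmmain}, states
that if $T$ satisfies a $k$-free recurrence and has factorials involving $k$ in
two directions, then these factorials all come from one and the same
one-dimensional algebraic group. So they are all ordinary, all basic, or all
elliptic. Theorem~\ref{thmterm} draws this conclusion from a telescoper alone,
for the two factorials at which a nonzero sum terminates.
Section~\ref{sectheta} treats theta functions on an arbitrary abelian variety,
where telescopers can be controlled for all factorials and without any
assumption on the sum (Theorem~\ref{thmtheta}). In particular, on a simple
abelian variety of dimension at least two, a term with factorials in two
directions has a telescoper only if it is indefinitely summable.
Section~\ref{secell} supplies the positive side. It proves the elliptic version
of Proposition~\ref{propwz}, for multiple sums, and the elliptic version of
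Abramov's criterion. Appendix~\ref{appa} spells out two consequences for
generalized binomial coefficients.

Several ideas are borrowed from the classical theory. Sorting zeros and poles
into orbits is the method of Ore and Sato \cite{SSM,AP}. Telescopers are viewed
as closed difference forms, as in \cite{Z2}, and denominators are bounded as in
Gosper's algorithm~\cite{G}. The count in Section~\ref{secell} is that of
\cite{F,WZ}. The new ingredient is an analysis in codimension two, at the
places where two factorials meet.

\section{Weight-dependent terms and their recurrences}\label{secgen}

\subsection{Algebraic weights}

In \cite{S} two variables act on a doubly-indexed family of weights by shifting
the indices. The elliptic weights are the shifts of one function on a product
of two elliptic curves. We allow the shifts of a function on any variety.

Let $X$ be a smooth irreducible quasi-projective complex variety on which
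$\Gamma=\Z^2$ acts by automorphisms, written $x\mapsto x+m$. Let $K=\C(X)$ and
$f^m(x)=f(x+m)$. We assume that $\Gamma$ fixes no nonconstant function, which
is the case if some orbit is dense. A function fixed by a subgroup of finite
index is then algebraic over $\C$, hence also constant. Elements of $\Gamma$
are written $m=(n,k)$, with $e_1=(1,0)$ and $e_2=(0,1)$. Let $K_0$ be the field
of functions fixed by $e_2$.

\begin{definition}
A \emph{term} $T$ is a family $(h_m)_{m\in\Gamma}$ in $K^\times$ with
$h_{m+m'}=h_m\,h_{m'}^m$. The shifts act on the one-dimensional $K$-space $KT$
by $S^m(fT)=f^mh_mT$, and $\Delta=S^{e_2}-1$.

A \emph{$k$-free recurrence} is a nontrivial finite relation
$\sum_mc_mS^mT=0$ with $c_m\in K_0$. A \emph{telescoper} is a nonzero operator
$L=\sum_ic_iS^{ie_1}$ with $c_i\in K_0$ and $LT\in\Delta(KT)$. The term is
\emph{summable} if $T\in\Delta(KT)$.
\end{definition}

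For example, let $G$ be a connected commutative algebraic group and let $q\in G$
generate a dense subgroup. Take $X=G\times G$ with
$(a,b)+(n,k)=(a+nq,b+kq)$. The additive group $\mathbb G_a$, the multiplicative
group $\mathbb G_m$ and the elliptic curves give ordinary, basic and elliptic
terms. Tori give multibasic terms, and abelian varieties give terms built from
Riemann theta functions.

\begin{remark}\label{remseq}
Nothing is gained by allowing arbitrary sequences as coefficients in
\eqref{kfree}. Evaluate a term along an orbit, $T(m)=h_m(x)$. Suppose that
\eqref{kfree} holds with support in a fixed finite set $P$ and with
coefficients that do not all vanish for any $n$. Then the Casoratian
$\det(h_m^{ie_2})_{0\le i<|P|,\,m\in P}$ vanishes along the orbit. If the
points concerned are dense in $X$, it vanishes identically, so the $h_m$ with
$m\in P$ are linearly dependent over $K_0$.
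\end{remark}

\subsection{Factorials}\label{subsecfac}

For a prime divisor $D$ of $X$ put $o_D(m)=\ord_Dh_m$. Then
\begin{equation}\label{incr}
o_D(m+m')-o_D(m)=\ord_{D+m}h_{m'}.
\end{equation}
Call $D$ \emph{free}, \emph{linear} or \emph{periodic} according as its
stabilizer in $\Gamma$ has rank $0$, $1$ or $2$.

Let $D$ be free. By \eqref{incr} with $m'=e_1,e_2$, the function $o_D$ is
constant outside a finite set. Denote this constant by $-\ord_DT$. Then
$o_D(m)=\ord_{D+m}T-\ord_DT$, and
\begin{equation*}
\sF=\sum_{D\text{ free}}(\ord_DT)\,D
\end{equation*}
is a finite sum. The free part of $\dv h_m$ is $\sF^m-\sF$, where $\sF^m$ is
the pullback of $\sF$ by the shift $m$. We call $T$ \emph{proper} if
$\sF\ge0$. In \eqref{proper}, $\sF$ is the free part of the divisor of $P$.

Let $D$ be linear. Its \emph{direction} is the primitive vector $v$, unique up
to sign, of which a nonzero multiple fixes $D$. Let $\ell\colon\Gamma\to\Z$ be
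a primitive linear form with $\ell(v)=0$. If $u$ fixes $D$, then two
applications of \eqref{incr} give
$o_D(u)=o_D(m+u)-o_D(m)=\ord_{D+m}h_u$, and this vanishes for large $\ell(m)$.
So $o_D$ is $u$-periodic. By \eqref{incr} it is constant for $\ell(m)\gg0$ and
for $\ell(m)\ll0$. In particular it is bounded.

\begin{definition}
A linear divisor $C$ is a \emph{factorial} of $T$ if these two constants
differ. The sign of $\ell$ is then chosen so that the constant for
$\ell(m)\gg0$ is the larger one. A linear divisor \emph{involves $k$} if
$\ell(e_2)\ne0$.

Let $G$ be a connected algebraic group of dimension one and let $q\in G$ have
infinite order. A linear divisor $C$ is \emph{classical of type $(G,q)$} if it
is a component of a fibre of a rational map $\pi\colon X\dashrightarrow G$ with
\begin{equation*}
\pi(x+m)=\pi(x)+\ell(m)\,q.
\end{equation*}
It is \emph{ordinary}, \emph{basic} or \emph{elliptic} according as $G$ is
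$\mathbb G_a$, $\mathbb G_m$ or an elliptic curve.
\end{definition}

The factorials of $T$ form finitely many orbits, and they do not change when
$T$ is multiplied by an element of $K^\times$. The translates of a classical
factorial lie where $\pi=c+jq$ with $j\in\Z$. These are exactly the loci
occurring in $(a)_\ell$, $(a;q)_\ell$ and $(a;q,p)_\ell$.

\subsection{The trichotomy theorem}

\begin{theorem}[Trichotomy theorem]\label{thmmain}
Let $T$ be a term that satisfies a $k$-free recurrence. Then $T$ is proper. If
the factorials of $T$ that involve $k$ have at least two different directions,
then they are all classical of one and the same type $(G,q)$.
\end{theorem}

The hypothesis on directions is needed, because any term depending on $n-k$
alone satisfies $T(n+1,k+1)=T(n,k)$.

We use two known facts. The first follows from generic flatness. The second is
due to Cantat~\cite{C}; see also \cite{BMT}.
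\begin{itemize}
\item[(F1)] A dominant rational map sends only finitely many prime divisors
into subvarieties of codimension at least two.
\item[(F2)] Over an algebraically closed field of characteristic zero, a
birational self-map of an irreducible variety with infinitely many invariant
hypersurfaces fixes a nonconstant rational function.
\end{itemize}

The proof needs two lemmas. Note that type $(G,q)$ implies type $(G,Nq)$ for
every integer $N\neq0$.

\begin{lemma}\label{lemtype}
If $C$ is classical of types $(G,q)$ and $(\tilde G,\tilde q)$, then some
isogeny $\tilde G\to G$ takes $\tilde q$ to a nonzero multiple of $q$.
\end{lemma}

\begin{proof}
The map $(\pi,\tilde\pi)$ sends infinitely many translates of $C$ to points. By
(F1) the closure of its image is a curve. This curve is invariant under
translation by $(q,\tilde q)$, so it is a coset of a one-dimensional subgroup
containing $(q,\tilde q)$. The two projections of that subgroup are isogenies.
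Compose the first with a quasi-inverse of the second.
\end{proof}

A \emph{corner} of two linear divisors $C$ and $C'$ is a component of
$C\cap C'$ with trivial stabilizer.

\begin{lemma}\label{lemcorner}
Let $C$ and $C'$ be linear divisors of different directions $v$ and $v'$.
\begin{itemize}
\item[(a)] $C$ has a corner with some translate of $C'$.
\item[(b)] $C$ and $C'$ are transversal along any corner $Z$. Every other prime
divisor containing $Z$ is free, or is linear of a third direction.
\item[(c)] If a corner of $C$ and $C'$ lies on a linear divisor of a third
direction, then $C$ and $C'$ are classical of the same type.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K_v$ be the field of functions fixed by some nonzero multiple of $v$. It
is $\Gamma$-stable, algebraically closed in $K$ and finitely generated. So one
multiple $u$ of $v$ fixes both $K_v$ and $C$. Let $Y$ be a smooth projective
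variety with function field $K_v$. If a translate of $C$ dominated $Y$, all of
them would. This would contradict (F2) on the geometric generic fibre of
$X\dashrightarrow Y$, where $u$ fixes only constants. Define $K_{v'}$ and $Y'$
in the same way.

The fields $K_v$ and $K_{v'}$ are linearly disjoint over $\C$. Otherwise take a
shortest relation $\sum a_ib_i=0$, with $a_i\in K_v$ linearly independent over
$\C$, $b_i\in K_{v'}$ and $b_1=1$. Shifting by $u$ and subtracting shows that
$u$ fixes the $b_i$. So they are constants, which is absurd.

Hence there is a dense open set $X^0\subset X$ on which
$p\colon X^0\to Y\times Y'$ is a smooth morphism and the maps to $Y$ and to
$Y'$ have irreducible fibres. Each translate of $C$ that meets $X^0$ is, on
$X^0$, the full preimage of a prime divisor $B\subset Y$. Likewise the
translates of $C'$ correspond to prime divisors $B'\subset Y'$. Every component
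of $p^{-1}(B\times B')$ dominates $B\times B'$, and the two divisors are
transversal along it.

(a) All but finitely many translates of $C$ and of $C'$ meet $X^0$. Fix one
$B$. The open set $p(X^0)$ meets $B\times B'$ for all but finitely many $B'$. A
component of $p^{-1}(B\times B')$ lies on exactly one translate of $C$ and on
exactly one translate of $C'$. So its stabilizer is trivial.

(b) Suppose that a prime divisor $D\ne C$ contains $Z$ and is fixed by a
nonzero multiple of $v$. Then $C\cap D$ contains infinitely many translates of
$Z$, which is impossible. The same applies to $v'$, and the second assertion
follows. In particular no periodic divisor contains a translate of $Z$, so the
union of these translates is dense. After a translation $Z$ therefore meets
$X^0$, and this gives transversality.

(c) Let $D\supset Z$ be fixed by a vector $u''$ of a third direction. We may
assume that $Z$ meets $X^0$. The $Z_r=Z+ru''$, for $r\in\Z$, are distinct prime
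divisors of $D$, so almost all of them meet $X^0$. Such a $Z_r$ dominates a
product $B_r\times B'_r$, where the $B_r$ are distinct and so are the $B'_r$.
By (F1), the closure $\mathcal H$ of $p(D\cap X^0)$ is a hypersurface in
$Y\times Y'$. It dominates both factors, so $K_v$ and $K_{v'}$ embed into
$\C(D)$.

For general $(y,y')\in\mathcal H$, let $\mu(y,y')$ be the unique component
through $y$ of the divisor $\{z\in Y:(z,y')\in\mathcal H\}$. This defines a
rational map from $\mathcal H$ to the Chow variety of $Y$. For almost all $r$
it is constant on $B_r\times B'_r$, with value $B_r$. By (F1) its image is a
curve. The point $y'$ determines $\mu$ up to finitely many choices. So does
$y$, because a general point lies on finitely many members of a one-parameter
family of divisors.

Let $F\subset\C(D)$ be the field of elements algebraic over both $K_v$ and
$K_{v'}$. We have just seen that $F\ne\C$. Its transcendence degree is $1$,
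since $\mathcal H$ is a hypersurface. The map from $D$ to the smooth projective
curve with function field $F$ sends almost all $Z_r$ to distinct points. The
automorphism of this curve induced by $u''$ thus has infinite order. So the
curve has genus $0$ or $1$. After replacing $u''$ by a multiple, we obtain a
one-dimensional group $G$, an element $q\in G$ of infinite order, and a point
$\psi\in G(F)$ such that
\begin{equation*}
\psi^{u''}=\psi+q.
\end{equation*}
Moreover, $\psi$ is constant on almost every $Z_r$.

Let $L$ be the algebraic closure of $K_v$ in $\C(D)$, of degree $e$ over $K_v$.
Let $\pi\in G(K_v)$ be the sum of the $e$ conjugates of $\psi\in G(L)$. Then
$\pi^{u''}=\pi+eq$, so $e\psi-\pi$ is fixed by $u''$. An element of $L$ fixed
by $u''$ is constant, because the coefficients of its minimal polynomial over
$K_v$ are fixed by $u$ and by $u''$. Thus $e\psi-\pi$ is constant, and $\pi$ is
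constant on almost every $B_r$.

For $m\in\Gamma$ the difference $\pi^m-\pi$ is fixed by $u$ and $u''$, so it is
a constant $\chi(m)$. The map $\chi\colon\Gamma\to G$ is a homomorphism with
$\chi(u)=0$ and $\chi(u'')=eq$. It follows that $\pi$ is constant on $C$, and
that a multiple of $\pi$ exhibits $C$ as classical of type $(G,Nq)$ for some
$N\neq0$. By symmetry $C'$ has type $(G,N'q)$ for some $N'\neq0$. So both have
type $(G,NN'q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Let $P$ be the set of $m$ with $c_m\ne0$. Shifting the recurrence gives
\begin{equation}\label{shifted}
\sum_{m\in P}c_m^{m'}\,h_{m+m'}=0\qquad\text{for all }m'\in\Gamma.
\end{equation}
Let $\nu$ be a valuation of $K$ that vanishes on all $c_m^{m'}$. We claim:
\begin{itemize}
\item[($*$)] The function $m\mapsto\nu(h_m)$ cannot attain a minimum on a set
contained in a quadrant $\{\ell\le r,\ \ell'\le r\}$, where $\ell$ and $\ell'$
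are independent integer linear forms.
\end{itemize}
Indeed, let $m_*$ be the point of that set at which
$\lambda=\ell+\sqrt2\,\ell'$ is largest. Choose $m'$ so that $m_*$ is the point
of $P+m'$ at which $\lambda$ is smallest. Then exactly one summand of
\eqref{shifted} has minimal valuation, which is impossible.

Every zero or pole of a function in $K_0$ is fixed by a nonzero multiple of
$e_2$. So ($*$) applies to $\nu=\ord_D$ for free $D$. If $\ord_DT<0$, then
$o_D$ attains its minimum on a finite set. Hence $\sF\ge0$.

Now let $C$ and $C'$ be factorials of different directions that involve $k$. By
Lemma~\ref{lemcorner}(a) we may assume that they have a corner $Z$. Suppose
that $Z$ lies on no linear divisor of a third direction. By
Lemma~\ref{lemcorner}(b), every prime divisor through $Z$ other than $C$ and
$C'$ is then free. So all $c_m^{m'}$ are units along $Z$. Let $f,f',g$ be local
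equations of $C,C',\sF$ along $Z$. Then
\begin{equation*}
g\,h_m=f^{o_C(m)}\,(f')^{o_{C'}(m)}\,g_m,
\end{equation*}
where $g_m$ is a local equation of the effective divisor $\sF^m$. Let $\nu$ be
the valuation, with values in the lexicographically ordered group $\Z^2$, given
by the order along $C$ followed by the order along $Z$ in $C$. Then
\begin{equation*}
\nu(gh_m)=\big(o_C(m),\ o_{C'}(m)+\ord_Z(g_m|_C)\big).
\end{equation*}

The first coordinate attains its minimum on a set $I$ contained in a half-plane
$\{\ell\le r\}$. This set is a union of lines $m_0+\Z u$, where $u\ne0$ fixes
$C$. For $m$ on such a line the $Z+m$ are distinct prime divisors of $C+m_0$.
Only finitely many of them lie in the support of $\sF$, so $g_m$ is a unit for
almost all $m$ on the line. Let $\alpha<\beta$ be the values of $o_{C'}$ for
$\ell'\ll0$ and for $\ell'\gg0$. On $I$ the second coordinate is bounded below,
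takes the value $\alpha$, and is at least $\beta$ for $\ell'\gg0$. So
$\nu(h_m)$ attains a minimum, and only within a quadrant. This contradicts
($*$).

By Lemma~\ref{lemcorner}(c), any two factorials of different directions that
involve $k$ are therefore classical of the same type. Two of equal direction
can both be compared with one of another direction. There are finitely many
orbits of factorials, so Lemma~\ref{lemtype} provides a common type.
\end{proof}

\subsection{Terminating sums}

For the factorials at which a sum terminates, a telescoper suffices. Let $Z$ be
a corner of two factorials $C$ and $C'$ with $\ell(e_2)>0>\ell'(e_2)$, and
suppose that all $h_m$ are regular along $Z$. Then $h_m|_Z=0$ whenever
$\ell(m)\gg0$ or $\ell'(m)\gg0$. Hence
\begin{equation*}
s(n)=\sum_{k\in\Z}h_{(n,k)}\big|_Z\in\C(Z)
\end{equation*}
is a finite sum. We call it the \emph{sum terminating at $C$ and $C'$}.

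\begin{theorem}\label{thmterm}
If $T$ has a telescoper and $s(n)\neq0$ for some $n$, then $C$ and $C'$ are
classical of the same type.
\end{theorem}

\begin{proof}
Suppose not. By Lemma~\ref{lemcorner}, no translate of $Z$ lies on a divisor
fixed by a nonzero multiple of $e_2$. So the nonzero coefficients $c_i$ of the
telescoper, and all their shifts, are units along $Z$. If $LT=\Delta(RT)$, then
for all $k_0<k_1$,
\begin{equation}\label{summed}
\sum_ic_i^{(n,0)}\sum_{k=k_0}^{k_1-1}h_{(n+i,k)}
=R^{(n,k_1)}h_{(n,k_1)}-R^{(n,k_0)}h_{(n,k_0)}.
\end{equation}
The function $R$ is regular along $Z+(n,k_1)$ for arbitrarily large $k_1$.
Otherwise the closure of the union of the $Z+(n,k)$ with $k\gg0$ would be a
proper subset of $X$. One of its components would then be a divisor that
contains a translate of $Z$ and is fixed by a nonzero multiple of $e_2$. The
same holds for $k_0\ll0$.

Restricting \eqref{summed} to $Z$ now gives
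$\sum_ic_i^{(n,0)}|_Z\,s(n+i)=0$ for all $n$. A positive combination of $\ell$
and $\ell'$ is a nonzero multiple of $n$, so $s(n)$ vanishes for all $n\gg0$ or
for all $n\ll0$. The extreme coefficients of the recurrence never vanish. Hence
$s(n)=0$ for all $n$, a contradiction.
\end{proof}

\section{Theta functions of arbitrary genus}\label{sectheta}

In this section $A$ is an abelian variety and $q\in A$ generates a dense
subgroup. We take $X=A\times A$ with $(a,b)+(n,k)=(a+nq,b+kq)$. Then $K_0$
consists of the functions of $a$. An integer linear form $\ell$ defines a
homomorphism $X\to A$, which we also call $\ell$. For $v=(v_1,v_2)$ and a
subgroup $H\subset A$, write $vH=\{(v_1h,v_2h):h\in H\}$.

By density, a subvariety fixed by a nonzero multiple of $v$ is invariant under
$vA$. So there are no periodic divisors, and the linear divisors are the
$\ell^{-1}(D_0)$, with $\ell$ primitive and $D_0$ a prime divisor of $A$.

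\begin{theorem}\label{thmtheta}
Let $T$ be a term on $A\times A$ whose factorials involving $k$ have at least
two different directions. If $T$ has a telescoper and is not summable, then
there is an abelian subvariety $H\subset A$ of codimension one such that each
of these factorials has the form $\ell^{-1}(c+H)$. They are thus all elliptic,
with the curve $A/H$ and with the image of $q$ as base.
\end{theorem}

\begin{corollary}\label{corsimple}
Let $A$ be simple and of dimension at least two. A term whose factorials
involving $k$ have at least two different directions has a telescoper if and
only if it is summable.
\end{corollary}

The corollary applies, for instance, to the Jacobian of a very general curve of
genus at least two and to the factorials $\prod_{i<\ell(n,k)}\Theta(c+iq)$
formed from its Riemann theta function. Indefinite summations such as those of
\cite{Sp2} are then the only ones that creative telescoping can find. Taking
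$A=E\times E$ in Theorem~\ref{thmtheta} gives the same conclusion for elliptic
terms in which factorials with two independent bases occur in different
directions.

\subsection{Closed forms}\label{subsecclosed}

Let $T$ be a term that is not summable and has a telescoper. Take a telescoper
$\sum_{i=0}^dc_iS^{ie_1}$ of minimal order, with $c_d=1$. Then $d\ge1$ and
$c_0\neq0$. The vector $F_2=(T,S^{e_1}T,\dots,S^{(d-1)e_1}T)$ in $M=(KT)^d$
satisfies $S^{e_1}F_2=\mathsf CF_2+\Delta U$, where $U\in M$ and
$\mathsf C\in GL_d(K_0)$ is the companion matrix. The operators
\begin{equation*}
\sS^{e_1}=\mathsf C^{-1}S^{e_1},\qquad\sS^{e_2}=S^{e_2}
\end{equation*}
commute and so define an action $\sS^m$ of $\Gamma$ on $M$. With
$F_1=\mathsf C^{-1}U$ we have $(\sS^{e_1}-1)F_2=(\sS^{e_2}-1)F_1$. Hence there
is a \emph{closed form}, meaning a map $\omega\colon\Gamma\to M$ with
\begin{equation*}
\omega(m+m')=\omega(m)+\sS^m\omega(m'),
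\end{equation*}
such that $\omega(e_i)=F_i$. It satisfies
\begin{equation}\label{closed}
(\sS^{m'}-1)\,\omega(m)=(\sS^m-1)\,\omega(m').
\end{equation}
This form is not \emph{exact}, that is, not of the shape $(\sS^m-1)\rho$ with
$\rho\in M$. Otherwise $T$ would be summable.

Identify $M$ with the rational sections of the vector bundle
$\cE=\mathcal O(\sF)^d$, and measure all orders and poles in $\cE$. The
operator $\sS^m$ is the shift by $m$, followed by multiplication by $h_m$ and
by a matrix in $GL_d(K_0)$. So it is an isomorphism of bundles outside finitely
many linear divisors. For a linear divisor $D$ that involves $k$,
\begin{equation}\label{ordS}
\ord_D(\sS^mF)=\ord_{D+m}F+o_D(m).
\end{equation}

\begin{lemma}\label{lemfree}
After subtracting an exact form, no $\omega(m)$ has a pole along a free
divisor.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the direct sum, over all free $D$, of the spaces of polar
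parts $M/\{F:\ord_DF\ge0\}$. Since $\Gamma$ permutes the summands freely,
$\mathcal P$ is a free module over the group ring $\C[\Gamma]$. The elements
$\sS^{e_1}-1$ and $\sS^{e_2}-1$ of this ring are coprime. By \eqref{closed}
there is therefore $\delta\in\mathcal P$ such that $\omega(m)$ has polar part
$(\sS^m-1)\delta$ for all $m$. We must find $\rho\in M$ with polar part
$\delta$.

Let $\Pi$ be the support of $\delta$. The orbits of $\Gamma$ are dense, so
finitely many translates $\Pi-m_i$ have empty intersection. Choose an affine
open set $U\subset X$ whose complement is a union of linear divisors that
includes the linear poles of the $\omega(m_i)$. On $U_i=U\setminus(\Pi-m_i)$
the section $-\omega(m_i)$ has polar part $\delta$. So the differences
$\omega(m_i)-\omega(m_j)$ are regular on $U_i\cap U_j$. Since $H^1(U,\cE)=0$,
there is $\rho\in M$ such that $\rho+\omega(m_i)$ is regular on $U_i$ for each
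$i$. Every free divisor meets some $U_i$, so $\rho$ is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thmtheta}}

Suppose that the conclusion fails. Then there are two factorials
$C=\ell^{-1}(D_0)$ and $C'=(\ell')^{-1}(D_0')$ that involve $k$ and have
different directions, and for which $D_0$ and $D_0'$ are not cosets of one
abelian subvariety. Let $\omega$ be as in Lemma~\ref{lemfree}. We show that
$\omega$ is exact, which is a contradiction.

Let $v$ be the direction of $C$ and put $\xi=\omega(v)$. Write $C_j=C+m$ for
$\ell(m)=j$, and define $C'_i$ likewise. If $D_0$ is a coset of an abelian
subvariety, let $H$ be that subvariety. Otherwise let $H=A$. Call a subvariety
of $X$ \emph{horizontal} if it is not invariant under $vH$. By our choice,
$D'_0$ is not invariant under $H$. So the $C'_i$ are horizontal.

\medskip
\emph{Step 1. A horizontal prime divisor $Z$ of $C_j$ has distinct translates
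$Z+rv$. It lies on at most one linear divisor other than $C_j$, and the two
are transversal along $Z$. The components of $C_j\cap C'$ are horizontal.}

The first assertion holds because $Z$ is not invariant under $vA$. For the same
reason a linear divisor $D=\ell_1^{-1}(D_1)\ne C_j$ through $Z$ has a direction
other than $v$. The map $(\ell,\ell_1)\colon X\to A\times A$ is then an isogeny,
and each component of $C_j\cap D$ maps onto $(D_0+jq)\times D_1$. This gives
transversality. With $D=C'$ it gives the last assertion. It also shows that $D$
is the only linear divisor of its direction through $Z$.

Suppose that $Z$ also lies on a divisor $\ell_2^{-1}(D_2)$ of a third
direction. Write $\gamma\ell_2=\alpha\ell+\beta\ell_1$ with nonzero integers
$\alpha,\beta,\gamma$. Then $\alpha(D_0+jq)+\beta D_1\subset\gamma D_2$. All
three sets are prime divisors, so $\alpha D_0$ is invariant under the
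differences of points of $\beta D_1$. Therefore $D_0$ and $D_1$ are cosets of
one abelian subvariety, which is $H$. But then $Z$ is invariant under
$H\times H$, so it is not horizontal.

\medskip
\emph{Step 2. The operator $\sS^v$ fixes no nonzero rational section of $\cE$,
and none of $\cE|_{C_j}$.}

If $F\ne0$ is fixed, then \eqref{ordS} gives $\ord_{C'}F=o_{C'}(rv)$ for all
large $|r|$. This is impossible, as $C'$ is a factorial and $\ell'(v)\neq0$.
Next, $\sS^v$ restricts to $C_j$ because $o_{C_j}(v)=0$. Let $Z$ be a component
of $C_j\cap C'$. By Step~1 no further linear divisor passes through $Z$. So a
nonzero fixed section $\zeta$ on $C_j$ satisfies
$\ord_Z\zeta=\ord_{Z+rv}\zeta+o_{C'}(rv)$, and the same contradiction results.

\medskip
\emph{Step 3. For every $j\ll0$ there is a rational section $\eta_j$ of
$\cE|_{C_j}$ with}
\begin{equation}\label{etaj}
(\sS^v-1)\,\eta_j=\xi|_{C_j}.
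\end{equation}

Take $j\ll0$ and then $m$ with $\ell(m)+j\gg0$. The section $\xi$ is regular
along $C_j$ and along $C_j+m$, and $o_{C_j}(m)>0$. So $\sS^m\xi$ vanishes on
$C_j$. By \eqref{closed}, $\eta=-\omega(m)$ satisfies
$(\sS^v-1)\eta=\xi-\sS^m\xi$. Suppose that $\eta$ had a pole of order $e>0$
along $C_j$. Let $f$ be a $v$-invariant function with a simple zero along
$C_j$. Then $(f^e\eta)|_{C_j}$ would be a nonzero section fixed by $\sS^v$,
contrary to Step~2. So we may take $\eta_j=\eta|_{C_j}$.

\medskip
\emph{Step 4. There is an effective divisor $\sD$ on $X$ such that, for all
$j\ll0$, the horizontal poles of $\eta_j$ are bounded by $\sD|_{C_j}$.}

Let $\Sigma$ be a finite set of linear divisors outside which $\sS^v$ is an
isomorphism and $\xi$ is regular. Let $c$ bound the pole orders of $\sS^v$ and
$\xi$. Let $\Sigma'$ consist of the members of $\Sigma$ whose direction is not
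$v$. Choose $r_0$ so that $D$ and $D+rv$ both belong to $\Sigma'$ only if
$|r|\le r_0$.

Take $j$ with $C_j\notin\Sigma$, and let $Z\subset C_j$ be a horizontal prime
divisor. Call $r$ \emph{singular} if $Z+rv$ lies on a member of $\Sigma$. By
Step~1, if $Z+rv\subset D$ and $Z+r'v\subset D'$ with $D,D'\in\Sigma$, then
$D\in\Sigma'$ and $D'=D+(r'-r)v$. So the singular $r$ lie in an interval of
length at most $r_0$.

By \eqref{etaj}, the pole orders of $\eta_j$ along $Z+rv$ and $Z+(r+1)v$ agree
if $r$ is not singular. In any case the first exceeds the second by at most
$c$. Since $\eta_j$ has only finitely many poles, they occur only between the
extreme singular values of $r$, and have order at most $c(r_0+1)$. So we may
take
\begin{equation*}
\sD=c(r_0+1)\sum_{D\in\Sigma'}\sum_{|r|\le r_0}(D+rv).
\end{equation*}

\medskip
\emph{Step 5. The form $\omega$ is exact.}

Let $Y=X/vH$. Let $V\subset M$ be the space of sections of $\cE(\sD)$ on the
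generic fibre of $X\to Y$. It has a finite basis $(F_\alpha)$ over $\C(Y)$.

We claim that $V\cap\sS^{rv}V=0$ if $r$ is chosen with $\ell'(rv)$ large. By
\eqref{ordS} there is $i_0$, independent of $r$, such that every element of
$\sS^{rv}V$ vanishes on $C'_i$ for $i_0-\ell'(rv)\le i\le-i_0$. We may assume
that these divisors do not occur in $\sD$. They are horizontal, so they cut out
distinct nonzero divisors on the generic fibre. A nonzero section of a fixed
bundle on a projective variety vanishes on a bounded number of divisors. This
proves the claim. Fix such an $r$. Then the $F_\alpha$ and the
$\sS^{rv}F_\alpha$ are together linearly independent over $\C(Y)$.

The images $Y_j$ of the $C_j$ are distinct prime divisors of $Y$. By generic
base change the following holds for almost all $j$. The $F_\alpha$ restrict to
a basis of the sections of $\cE(\sD)$ on the generic fibre of $C_j\to Y_j$, and
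any given finite linearly independent family stays independent there. By
Step~4, $\eta_j$ is a $\C(Y_j)$-linear combination of the $F_\alpha|_{C_j}$.
Iterating \eqref{etaj} gives
\begin{equation*}
\omega(rv)|_{C_j}=\sS^{rv}\eta_j-\eta_j.
\end{equation*}
So $\omega(rv)$, the $F_\alpha$ and the $\sS^{rv}F_\alpha$ are linearly
dependent on infinitely many $C_j$, and hence are dependent over $\C(Y)$. Thus
$\omega(rv)=\eta'-\eta$ with $\eta\in V$ and $\eta'\in\sS^{rv}V$.

Comparing coefficients on $C_j$, we find $\eta|_{C_j}=\eta_j$ for almost all
$j\ll0$. Then $(\sS^v-1)\eta-\xi$ vanishes on infinitely many divisors, so it
is zero. By \eqref{closed}, each $\omega(m)-(\sS^m-1)\eta$ is now fixed by
$\sS^v$. By Step~2 it vanishes. \qed

\section{Elliptic hypergeometric series}\label{secell}

It remains to see that the elliptic case does occur, just as the ordinary and
basic cases do by \cite{WZ}. Let $E=\C^\times/p^\Z$, and let $q\in E$ have
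infinite order. To include multiple sums, let $\Gamma=\Z^{r+1}$ act on
$X=E^{r+1}$ by coordinatewise translation by multiples of $q$. Write
$m=(n,k_1,\dots,k_r)$.

Terms and $k$-free recurrences are defined as before, with $K_0$ the field of
elliptic functions of the first coordinate. A prime divisor is \emph{linear} if
it is a fibre of a primitive integer linear form $\ell\colon X\to E$. A term is
\emph{proper} if there is a divisor $\sF\ge0$ without linear components such
that $\dv h_m-\sF^m+\sF$ consists of linear divisors for all $m$. For $r=1$
this agrees with Subsection~\ref{subsecfac}.

In the usual notation, a term of the form \eqref{proper} with elliptic
quotients is proper if the $(a_j)_{\ell_j}$ are replaced by
$(a_j;q,p)_{\ell_j}$ and $P$ by a holomorphic theta function. The summand of
the ${}_{10}V_9$ summation is an example.

\begin{theorem}[Elliptic Wilf--Zeilberger theorem]\label{thmell}
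\leavevmode
\begin{itemize}
\item[(a)] Every proper elliptic term satisfies a $k$-free recurrence. For
$r=1$ the converse also holds.
\item[(b)] Let $r=1$. An elliptic term $T$ has a telescoper if and only if
$T-\Delta(RT)$ is zero or proper for some $R\in K$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The linear divisors occurring in the $h_m$ form finitely many orbits. The
argument of Subsection~\ref{subsecfac} shows that, for each such divisor $D$,
the function $o_D$ depends only on $\ell(m)$ and is constant for $\ell(m)\gg0$
and for $\ell(m)\ll0$. By \eqref{incr} it follows that
\begin{equation*}
\dv h_m\ge-\sF-\sD_I\qquad\text{for all }m\in\{0,\dots,I\}^{r+1},
\end{equation*}
where $\sD_I$ is a sum of $O(I)$ translates of finitely many fixed divisors.

Restrict to the generic fibre over the first coordinate. This is the abelian
variety $E^r$ over $K_0$. After adding a fixed ample effective divisor,
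$\sF+\sD_I$ becomes an ample divisor $\sD$. By the Riemann--Roch theorem
\cite[\S16]{M},
\begin{equation*}
\dim_{K_0}H^0(\mathcal O(\sD))=(\sD^r)/r!=O(I^r).
\end{equation*}
This space contains the $(I+1)^{r+1}$ functions $h_m$. So they are linearly
dependent over $K_0$ for large $I$. The converse is part of
Theorem~\ref{thmmain}.

(b) Suppose that $T$ has a telescoper and is not summable. By
Lemma~\ref{lemfree} there is $\rho\in M$ such that $F_2-\Delta\rho$ has no free
poles. Its first component has the form $T-\Delta(RT)$, which is therefore
proper.

For the converse, note that telescopers commute with $\Delta$. So it suffices
to find a telescoper for a proper term $T$. Write the operator given by (a) as
$\Delta^e(L_0+\Delta L_1)$, where $L_0\ne0$ involves only $S^{e_1}$. Then
$U=L_0T+\Delta L_1T$ lies in the kernel of $\Delta^e$ on $KT$. This kernel is
stable under $S^{e_1}$ and has dimension at most $e$ over $K_0$, since the
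kernel of $\Delta$ has dimension at most one. So $L'U=0$ for some nonzero
operator $L'$ in $S^{e_1}$ with coefficients in $K_0$. Then
$L'L_0T=-\Delta L'L_1T$, and $L'L_0$ is a telescoper.
\end{proof}

\begin{remark}
We point out what has not been proved. The theorems concern the recurrences
\eqref{kfree} and \eqref{tele}. They do not exclude that a particular sum, at
special values of its parameters, has a closed form for other reasons. Also,
the proof of Theorem~\ref{thmtheta} uses that $A$ is complete. For other
varieties, such as tori, our information on telescopers is limited to
Theorem~\ref{thmterm}.
\end{remark}

\begin{appendix}

\section{Generalized binomial coefficients}\label{appa}

\subsection{An arbitrary algebraic sequence}

Let $\phi$ be an automorphism of a smooth irreducible quasi-projective variety
$Y$ of positive dimension. Let $y\in Y$ have a dense forward orbit, and let
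$f\in\C(Y)$ be defined and nonzero along it. Put $[j]=f(\phi^j(y))$ and
$[n]!=[1][2]\cdots[n]$. The numbers
\begin{equation*}
\binom nk_{\!f}=\frac{[n]!}{[k]!\,[n-k]!}
\end{equation*}
are the weight-dependent binomial coefficients of \cite{S} for the weights
$W(s,t)=([s+t]-[t])/[s]$, $t\geq1$.

\begin{corollary}
Suppose that the $\binom nk_f$ satisfy a recurrence \eqref{kfree} whenever all
its terms are defined, with arbitrary sequences as coefficients, not all
vanishing at any $n$. Let $D\subset Y$ be a prime divisor with an infinite
orbit and with $\sum_{j\in\Z}\ord_{\phi^j(D)}f\ne0$. Then $D$ is a component of
a fibre of a rational map $\pi$ from $Y$ to $\mathbb G_a$, to $\mathbb G_m$ or
to an elliptic curve, where $\pi\circ\phi=\pi+q$ for some $q$ of infinite
order.
\end{corollary}

\begin{proof}
Let $(n,k)$ act on $X=Y\times Y$ by $(\phi^k,\phi^{n-k})$. By
Remark~\ref{remseq} the term $1/([k]!\,[n-k]!)$ satisfies a $k$-free
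recurrence. It has the factorials $D\times Y$ and $Y\times D$, so
Theorem~\ref{thmmain} applies. The resulting map for $D\times Y$ is invariant
under $e_1$. Hence it depends only on the first factor.
\end{proof}

\subsection{Two bases}

\begin{corollary}
Let $q,r\in\C^\times$ be multiplicatively independent. Then the product
$\left[\begin{smallmatrix}n\\k\end{smallmatrix}\right]_q
\left[\begin{smallmatrix}n\\k\end{smallmatrix}\right]_r$
of Gaussian binomial coefficients has no telescoper over the field
$\C(q^n,r^n,q^k,r^k)$.
\end{corollary}

\begin{proof}
Factors depending only on $n$ do not affect the existence of a telescoper, so
we omit them. Use the coordinates
$(\alpha,\beta,\gamma,\delta)=(q^k,r^k,q^{n-k},r^{n-k})$ on
$X=\mathbb G_m^4$. Then
\begin{equation*}
h_{(n,k)}=\frac1{(\alpha q;q)_k\,(\beta r;r)_k\,
(\gamma q;q)_{n-k}\,(\delta r;r)_{n-k}}.
\end{equation*}
The sum terminating at $\{\alpha=1\}$ and $\{\delta=1\}$ has $s(0)=1$. These
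factorials have types $(\mathbb G_m,q)$ and $(\mathbb G_m,r)$. If there were a
telescoper, Theorem~\ref{thmterm} and Lemma~\ref{lemtype} would give $q^a=r^b$
with nonzero integers $a$ and $b$.
\end{proof}

The same proof, with $\mathbb G_a$ in place of one copy of $\mathbb G_m$,
applies to $\binom nk\left[\begin{smallmatrix}n\\k\end{smallmatrix}\right]_q$
when $q$ is not a root of unity.

\end{appendix}

\end{document}
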